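\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Le}{Lemma}[section]
\newtheorem{St}[Le]{Proposition}
\newtheorem{Cor}[Le]{Corollary}
\newtheorem{Ex}[Le]{Example}
\newtheorem{Th}{Theorem}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Sw}{\mathcal{S}}
\newcommand{\He}{\mathrm{H}}
\DeclareMathOperator{\Dil}{Dil}
\DeclareMathOperator{\I}{I}
\DeclareMathOperator{\Id}{Id}

\title{A short proof of the anisotropic\\ Bourgain--Brezis inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short elementary proof of Stolyarov's anisotropic Hardy--Littlewood--Sobolev inequality for~$p=1$, in its full generality and on the Besov--Lorentz scale. The argument consists of the Hahn--Banach theorem, a pointwise kernel estimate, and an averaging over scales.
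\end{abstract}

\tableofcontents

\section{Introduction}\label{S1}

\subsection{Classical theory and earlier proofs}\label{s11}

Let~$\alpha\in(0,d)$ and~$q=d/(d-\alpha)$. The endpoint Hardy--Littlewood--Sobolev inequality for the Riesz potential,
\begin{equation}\label{HLS}
\|\I_\alpha f\|_{L_q(\R^d)}\lesssim\|f\|_{L_1(\R^d)},
\end{equation}
is false, as one sees by letting~$f$ approach a delta measure. (We write~$X\lesssim Y$ if~$X\leq CY$ with a constant~$C$ that does not depend on the function being estimated.) Bourgain and Brezis~\cite{BB2004,BB2007} found that estimates of this kind do hold for divergence-free vector fields. Van Schaftingen~\cite{VS2013} described the homogeneous differential constraints with the same effect.

Stolyarov~\cite{Stolyarov2022} proved that delta measures are the only obstruction: Inequality~\eqref{HLS} holds on every closed translation and dilation invariant space of vector-valued tempered distributions that does not contain them, even with a Besov--Lorentz norm on the left. In~\cite{Stolyarov2026}, he extended the theorem to anisotropic dilations and shortened several steps. Both proofs follow the martingale model of Ayoush, Stolyarov, and Wojciechowski~\cite{ASW2021}. They use a monotonicity formula for the heat flow, its improvement for invariant cones of measures, a splitting into convex and flat atoms, a compactness argument, and an induction over trees of atoms.

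Hernandez, Rai\c{t}\u{a}, and Spector~\cite{HRS2023} gave a simpler proof for isotropic first order differential constraints. It relies on the decomposition of solenoidal fields into loops with a ball growth condition from~\cite{HS2024}. To our knowledge, the arguments of~\cite{Stolyarov2022,Stolyarov2026} have remained the only ones for general invariant subspaces.

This paper proves the main theorem of~\cite{Stolyarov2026} without any of the tools listed above. Apart from the Hahn--Banach theorem and basic properties of the Fourier transform, the proof needs only the inequalities of Jensen, Young, and Chebyshev.

\subsection{Anisotropic formalism and the main theorem}\label{s12}

We keep the setting of~\cite{Stolyarov2026}. Fix positive numbers~$a_1,\ldots,a_d$ whose sum is~$d$. For~$t>0$, points and functions are dilated by the rules
\[
\Dil_t x=(t^{a_1}x_1,\ldots,t^{a_d}x_d),\qquad \Dil_t[f](x)=t^{-d}f(\Dil_{1/t}x).
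\]
The second rule extends to the space~$\Sw'(\R^d;\R^\ell)$ of~$\R^\ell$-valued tempered distributions. For~$\xi\ne0$, let~$\rho(\xi)$ be the positive number for which~$|\Dil_{1/\rho(\xi)}\xi|=1$. Then~$\rho(\Dil_t\xi)=t\rho(\xi)$, and~$\rho$ is smooth away from the origin by the implicit function theorem. The set~$\{\rho<t\}$ has measure~$ct^d$, so~$\rho^{-\alpha}$ is locally summable when~$\alpha\in(0,d)$. The anisotropic Riesz potential of~$f\in L_1$ is the tempered distribution given by
\[
\widehat{\I_\alpha f}=\rho^{-\alpha}\hat f,\qquad\text{where}\quad \hat f(\xi)=\int_{\R^d}f(x)e^{-2\pi i\langle x,\xi\rangle}\,dx.
\]

Fix~$A>1$ and denote the matrix~$\Dil_A$ by~$D$. An integer subscript on a function will always mean a dilation:
\[
\varphi_k(x)=\Dil_{A^{-k}}[\varphi](x)=A^{kd}\varphi(D^kx),\qquad k\in\Z.
\]
Take~$\psi\in\Sw(\R^d)$ such that~$\hat\psi$ has compact support and equals one near the origin. The Besov and Besov--Lorentz norms we need are
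\[
\|h\|_{\dot B_q^{0,1}}=\sum_{k\in\Z}\|h*(\psi_k-\psi_{k-1})\|_{L_q},\qquad
\|h\|_{\dot B_{q,1}^{0,1}}=\sum_{k\in\Z}\|h*(\psi_k-\psi_{k-1})\|_{L_{q,1}},
\]
where~$\|h\|_{L_{q,1}}=q\int_0^\infty|\{|h|>t\}|^{1/q}\,dt$. For~$q\in(1,\infty)$, the Lorentz space~$L_{q,1}$ is a Banach space under an equivalent norm, and it embeds into~$L_q$; see Section~1.4 of~\cite{Grafakos}. In particular, the second norm above dominates the first one.

\begin{Th}[Theorem~1.4 in~\cite{Stolyarov2026}, with its Besov--Lorentz refinement]\label{Main}
Suppose that a closed linear subspace~$\W\subset\Sw'(\R^d;\R^\ell)$ is preserved by all translations and all dilations~$\Dil_t$, and that~$e\otimes\delta_0\notin\W$ for every~$e\in\R^\ell\setminus\{0\}$. Let~$\alpha\in(0,d)$ and~$q=d/(d-\alpha)$. Then
\[
\|\I_\alpha f\|_{\dot B_q^{0,1}}\lesssim\|\I_\alpha f\|_{\dot B_{q,1}^{0,1}}\lesssim\|f\|_{L_1},\qquad f\in\W\cap L_1.
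\]
\end{Th}

\begin{Cor}[Theorem~1.3 and Corollary~1.5 in~\cite{Stolyarov2026}]
Under the same assumptions, $\|\I_\alpha f\|_{L_q}\lesssim\|\I_\alpha f\|_{L_{q,1}}\lesssim\|f\|_{L_1}$ for all~$f\in\W\cap L_1$.
\end{Cor}
\begin{proof}
By Theorem~\ref{Main}, the series~$\sum_k\I_\alpha f*(\psi_k-\psi_{k-1})$ converges absolutely in~$L_{q,1}$, and the norm of its sum is~$\lesssim\|f\|_{L_1}$. The partial sum over~$|k|\leq M$ has the Fourier transform
\[
\big(\hat\psi(D^{-M}\xi)-\hat\psi(D^{M+1}\xi)\big)\rho(\xi)^{-\alpha}\hat f(\xi),
\]
which tends to~$\rho^{-\alpha}\hat f$ in~$\Sw'$ by dominated convergence. So the sum of the series is~$\I_\alpha f$.
\end{proof}

\subsection{Plan of the paper}\label{s13}

In Section~\ref{S2}, we reduce Theorem~\ref{Main} to a bound for~$\sum_k b_k$, where~$b_k$ is the normalized~$L_p$ norm of the Gaussian average of~$f$ at the~$k$th scale. Let~$m_k$ be the~$L_1$ norm of the same average. The whole proof aims at the inequality
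\begin{equation}\label{Key}
\frac1N\sum_{k=0}^{N-1}b_{n+k}\leq\frac12\big(b_n+m_{n+N}-m_{n-1}\big),\qquad n\in\Z,
\end{equation}
with~$N$ independent of~$f$ and~$n$. When we sum it over~$n$, the terms~$b_n$ are absorbed by the left hand side and the remaining terms telescope. In Section~\ref{S3}, we turn the absence of delta measures into a convolution equation and use that equation to gain a negative power of~$N$. Section~\ref{S4} derives~\eqref{Key} and performs the summation. The appendix contains two examples, which the proof does not use.

Several ideas are borrowed. The reduction to Gaussian averages is that of~\cite{Stolyarov2022,Stolyarov2026}. Controlling errors by the telescoping increments of~$m_k$ is the idea of~\cite{ASW2021,Stolyarov2022}. In Lemma~\ref{Pointwise}, we subtract from a kernel a function annihilated by the constraint, so that the difference vanishes at the origin. Bousquet and Van Schaftingen used this device to prove Hardy inequalities for canceling differential operators (Lemma~2.2 and Proposition~2.3 in~\cite{BVS2014}), building on work of Bousquet and Mironescu~\cite{BM2011}. Writing an~$L_p$ norm as the integral of a nonlinear potential, as in~\eqref{OneScale}, is customary in potential theory; see~\cite{HW1983}. What appears to be new is the use of the Hahn--Banach theorem to make the subtraction available for every~$\W$, and the passage from the resulting pointwise bound to the Besov estimate through~\eqref{Key}.

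\section{Gaussian averages}\label{S2}

\subsection{Basic properties}\label{s21}

Let~$G(x)=e^{-\pi|x|^2}$ and put~$\He_kf=G_k*f$. Each~$G_k$ is an even probability density. From now on,
\[
p\in(1,2]\qquad\text{and}\qquad\beta=d\,\frac{p-1}{p}.
\]
Implicit constants may depend on~$\W$,~$\psi$, and the parameters~$d,a,A,p,\alpha$. They never depend on the integers~$k,n,N,M$. For~$f\in L_1(\R^d;\R^\ell)$, set
\[
b_k(f)=A^{-\beta k}\|\He_kf\|_{L_p},\qquad m_k(f)=\|\He_kf\|_{L_1}.
\]
A change of variables gives
\begin{equation}\label{Scaling}
(\varphi*g)_k=\varphi_k*g_k,\qquad\|\varphi_k\|_{L_r}=A^{kd(1-1/r)}\|\varphi\|_{L_r},\qquad\widehat{\varphi_k}(\xi)=\hat\varphi(D^{-k}\xi).
\end{equation}
Hence a dilation of~$f$ shifts both sequences:
\begin{equation}\label{Shift}
b_k(f_{-n})=b_{n+k}(f),\qquad m_k(f_{-n})=m_{n+k}(f).
\end{equation}
Since~$\|G\|_{L_p}\leq1$, Young's inequality yields
\begin{equation}\label{Trivial}
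b_k(f)\leq\|f\|_{L_1},\qquad m_k(f)\leq\|f\|_{L_1}.
\end{equation}
We will prove the following statement.

\begin{Th}\label{HeatTheorem}
If~$\W$ is as in Theorem~\ref{Main}, then~$\sum_{k\in\Z}b_k(f)\lesssim\|f\|_{L_1}$ for all~$f\in\W\cap L_1$.
\end{Th}

\subsection{Reduction of the main theorem}\label{s22}

\begin{proof}[Derivation of Theorem~\ref{Main} from Theorem~\ref{HeatTheorem}]
Choose~$p\in(1,2]$ with~$p<q$. The function
\[
\hat\Theta(\xi)=\big(\hat\psi(\xi)-\hat\psi(D\xi)\big)\rho(\xi)^{-\alpha}e^{\pi|\xi|^2}
\]
is smooth and compactly supported, so~$\Theta\in\Sw(\R^d)$. Fix~$k$ and let~$h=\I_\alpha f*(\psi_k-\psi_{k-1})$. Comparing Fourier transforms, we get~$h=A^{-\alpha k}\Theta_k*\He_kf$. By Young's inequality and~\eqref{Scaling},
\[
\|h\|_{L_p}\lesssim A^{-\alpha k}\|\He_kf\|_{L_p},\qquad\|h\|_{L_\infty}\lesssim A^{-\alpha k+kd/p}\|\He_kf\|_{L_p}.
\]
Chebyshev's inequality and the identity~$\alpha-d/p+d/q=\beta$ now give
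\[
\|h\|_{L_{q,1}}\leq q\int_0^{\|h\|_{L_\infty}}\Big(\frac{\|h\|_{L_p}}{t}\Big)^{p/q}dt\lesssim\|h\|_{L_p}^{p/q}\|h\|_{L_\infty}^{1-p/q}\lesssim b_k(f).
\]
Summation over~$k$ completes the derivation.
\end{proof}

It is enough to prove Theorem~\ref{HeatTheorem} for large~$A$. Indeed, for any~$s\in\N$, formula~\eqref{Shift} gives
\[
\sum_{k\in\Z}b_k(f)=\sum_{n=0}^{s-1}\sum_{k\in\Z}b_{sk}(f_{-n}),
\]
and the inner sum is the sum of Theorem~\ref{HeatTheorem} for the function~$f_{-n}\in\W$ and the parameter~$A^s$. We therefore assume that~$A^{a_j}\geq2$ for all~$j$, that is,
\begin{equation}\label{Expanding}
|Dx|\geq2|x|,\qquad x\in\R^d.
\end{equation}

\subsection{Two lemmas on unconstrained functions}\label{s23}

\begin{Le}\label{Order}
Let~$f\in L_1(\R^d;\R^\ell)$,~$r\geq1$, and~$k\leq N$. Then
\[
\|\He_{k-1}f\|_{L_r}\leq\|\He_k\He_Nf\|_{L_r}\leq\|\He_kf\|_{L_r}.
\]
\end{Le}
\begin{proof}
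Convolution with a probability density is a contraction on~$L_r$, which proves the second inequality. By~\eqref{Expanding}, the quadratic form
\[
Q(\xi)=|D^{1-k}\xi|^2-|D^{-k}\xi|^2-|D^{-N}\xi|^2
\]
is at least~$2|D^{-k}\xi|^2$. Thus,~$e^{-\pi Q}$ is the Fourier transform of a Gaussian probability density~$\gamma$, and~$G_{k-1}=\gamma*G_k*G_N$. This proves the first inequality.
\end{proof}

Throughout the rest of the paper,~$w(x)=(1+|x|)^{-d-1}$. The next lemma says that an average of~$|g|$ may be replaced with an average of~$g$, at the cost of the~$L_1$ norm that~$g$ loses under averaging.

\begin{Le}\label{Loss}
For any~$g\in L_1(\R^d;\R^\ell)$,
\[
\Big(\int_{\R^d}|g|\,(w*|g|)^{p-1}\Big)^{1/p}\lesssim\|\He_0g\|_{L_p}+\|g\|_{L_1}-\|\He_0g\|_{L_1}.
\]
\end{Le}
\begin{proof}
Put~$u=w*|g|$. If~$|y|\leq1$, then~$w(x)\leq2^{d+1}w(x-y)$ for all~$x$, and so~$u(x)\leq2^{d+1}u(x-y)$. Integration against~$G(y)$ over the unit ball shows that~$u\lesssim\He_0u$ and, likewise,~$u^{p-1}\lesssim\He_0[u^{p-1}]$. Since~$G$ is even and~$G\lesssim w$,
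\[
\int|g|\,u^{p-1}\lesssim\int|g|\,\He_0[u^{p-1}]=\int\He_0[|g|]\,u^{p-1}\lesssim\|u\|_{L_p}^p.
\]
The function~$v=\He_0[|g|]-|\He_0g|$ is non-negative, so~$\|v\|_{L_1}=\|g\|_{L_1}-\|\He_0g\|_{L_1}$. We have
\[
u\lesssim\He_0u=w*|\He_0g|+w*v,
\]
and Young's inequality gives~$\|u\|_{L_p}\lesssim\|w\|_{L_1}\|\He_0g\|_{L_p}+\|w\|_{L_p}\|v\|_{L_1}$.
\end{proof}

\section{Cancellation}\label{S3}

\subsection{An annihilating kernel}\label{s31}

\begin{Le}\label{HahnBanach}
Let~$\W$ be as in Theorem~\ref{Main}. There is an~$\ell\times\ell$ matrix~$\Phi$ of Schwartz functions such that~$\Phi(0)=\Id$ and~$\Phi*f=0$ for all~$f\in\W$.
\end{Le}
\begin{proof}
Let~$\W^\perp\subset\Sw(\R^d;\R^\ell)$ be the annihilator of~$\W$. Consider the linear subspace
\[
E=\{\varphi(0)\mid\varphi\in\W^\perp\}\subset\R^\ell.
\]
The continuous linear functionals on~$\Sw'$, in the weak-$*$ as well as in the strong topology, are the pairings with Schwartz functions. If~$e\ne0$, then~$e\otimes\delta_0$ lies outside the closed subspace~$\W$. The Hahn--Banach theorem then provides~$\varphi\in\W^\perp$ with~$\langle e,\varphi(0)\rangle\ne0$. So no non-zero vector is orthogonal to~$E$, and~$E=\R^\ell$.

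Choose~$\varphi^1,\ldots,\varphi^\ell\in\W^\perp$ whose values at the origin form the standard basis, and let~$\varphi^i(-x)$ be the~$i$th row of~$\Phi(x)$. The~$i$th coordinate of~$\Phi*f(x)$ is the pairing of~$f(\,\cdot+x)\in\W$ with~$\varphi^i$, which is zero.
\end{proof}

Fix such a kernel~$\Phi$ and define
\[
W_\Phi=\big\{g\in L_1(\R^d;\R^\ell)\;\big|\;\Phi_k*g=0\ \text{for all}\ k\in\Z\big\}.
\]
Since~$\Phi_k*g=(\Phi*g_{-k})_k$ and~$\W$ is dilation invariant,~$\W\cap L_1\subset W_\Phi$. The space~$W_\Phi$ is preserved by the maps~$g\mapsto g_n$ and~$g\mapsto\He_ng$,~$n\in\Z$. We will not use anything else about~$\W$.

Set
\[
T_kg=A^{-kd}\,\He_k\big[|\He_kg|\big].
\]
For an arbitrary summable~$g$, each of the functions~$T_kg$,~$k\geq0$, is~$\lesssim w*|g|$. For~$g\in W_\Phi$, their sum obeys the same bound.

\begin{Le}\label{Pointwise}
If~$g\in W_\Phi$, then~$\sum_{k\geq0}T_kg(x)\lesssim w*|g|(x)$, uniformly in~$x\in\R^d$.
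\end{Le}
\begin{proof}
Since~$\Phi*g(x)=0$, for any~$z\in\R^d$ we may write
\[
\He_0g(x-z)=\int_{\R^d}\big(G(y-z)\Id-G(z)\Phi(y)\big)\,g(x-y)\,dy.
\]
We take absolute values and integrate against~$G(z)\,dz$. With~$\|\cdot\|$ denoting the operator norm of a matrix, this gives
\begin{equation}\label{KernelBound}
T_0g\leq K*|g|,\qquad\text{where}\quad K(y)=\int_{\R^d}\big\|G(y-z)\Id-G(z)\Phi(y)\big\|\,G(z)\,dz.
\end{equation}
The norm in the last integral is at most~$|G(z-y)-G(z)|+\|\Id-\Phi(y)\|\lesssim|y|$. On the other hand,~$K(y)\leq G*G(y)+\|\Phi(y)\|\lesssim w(y)$. Therefore,
\begin{equation}\label{KernelSize}
K(y)\lesssim\min\big(|y|,|y|^{-d-1}\big).
\end{equation}
Applying~\eqref{KernelBound} to~$g_{-k}$ and dilating back, we obtain~$\He_k[|\He_kg|]\leq K_k*|g|$, that is,
\[
T_kg(x)\leq\int_{\R^d}K(D^ky)\,|g(x-y)|\,dy.
\]
It remains to check that~$\sum_{k\geq0}K(D^ky)\lesssim w(y)$. By~\eqref{Expanding}, the numbers~$|D^ky|$ at least double at each step. In view of~\eqref{KernelSize}, the terms with~$|D^ky|\leq1$ and the terms with~$|D^ky|>1$ are dominated by two geometric series, so the sum is~$\lesssim1$ for all~$y$. If~$|y|>1$, only the second series is present, and the sum is~$\lesssim|y|^{-d-1}$.
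\end{proof}

\subsection{Averaging over scales}\label{s32}

\begin{St}\label{Average}
For any~$g\in W_\Phi$ and any~$N\in\N$,
\[
\frac1N\sum_{k=1}^Nb_k(g)\lesssim N^{-\frac{p-1}{p}}\Big(\|\He_0g\|_{L_p}+\|g\|_{L_1}-\|\He_0g\|_{L_1}\Big).
\]
\end{St}
\begin{proof}
The function~$t\mapsto t^{p-1}$ is concave because~$p\in(1,2]$. We use the bound~$|\He_kg|\leq\He_k[|g|]$, then the evenness of~$G_k$, and then Jensen's inequality:
\begin{equation}\label{OneScale}
\int|\He_kg|^p\leq\int\He_k[|g|]\,|\He_kg|^{p-1}=\int|g|\,\He_k\big[|\He_kg|^{p-1}\big]\leq\int|g|\,\big(\He_k\big[|\He_kg|\big]\big)^{p-1}.
\end{equation}
Since~$\beta p=d(p-1)$, this says that~$b_k(g)^p\leq\int|g|\,(T_kg)^{p-1}$. By the convexity of~$t^p$, the concavity of~$t^{p-1}$, and Lemma~\ref{Pointwise},
\begin{align*}
\Big(\frac1N\sum_{k=1}^Nb_k(g)\Big)^p\leq\frac1N\sum_{k=1}^Nb_k(g)^p&\leq\int|g|\,\Big(\frac1N\sum_{k=1}^NT_kg\Big)^{p-1}\\
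&\lesssim N^{1-p}\int|g|\,(w*|g|)^{p-1}.
\end{align*}
We take the~$p$th root and apply Lemma~\ref{Loss}.
\end{proof}

\section{End of the proof}\label{S4}

\subsection{An absorption argument}\label{s41}

\begin{proof}[Proof of Theorem~\ref{HeatTheorem}]
Let~$f\in W_\Phi$, and abbreviate~$b_k=b_k(f)$ and~$m_k=m_k(f)$. We apply Proposition~\ref{Average} to~$g=\He_Nf\in W_\Phi$. Here~$\|g\|_{L_1}=m_N$, and Lemma~\ref{Order} gives
\[
\|\He_0g\|_{L_p}\leq b_0,\qquad\|\He_0g\|_{L_1}\geq m_{-1},\qquad b_k(g)\geq A^{-\beta}b_{k-1}\quad\text{for }1\leq k\leq N.
\]
Consequently, there is a constant~$C$, independent of~$f$ and~$N$, such that
\[
\frac1N\sum_{k=0}^{N-1}b_k\leq CN^{-\frac{p-1}{p}}\big(b_0+m_N-m_{-1}\big).
\]
Fix~$N$ so large that~$CN^{-\frac{p-1}{p}}\leq\frac12$. Replacing~$f$ with~$f_{-n}$ and using~\eqref{Shift}, we arrive at~\eqref{Key} for every~$n\in\Z$.

Let~$M\in\N$ and let~$S=\sum_{|n|\leq M}b_n$, which is a finite number. A shift of the range of summation by~$k$ removes at most~$k$ terms and adds at most~$k$ terms. By~\eqref{Trivial}, all the terms lie between~$0$ and~$\|f\|_{L_1}$. Hence, for~$0\leq k<N$,
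\[
\sum_{|n|\leq M}b_{n+k}\geq S-N\|f\|_{L_1}\qquad\text{and}\qquad\sum_{|n|\leq M}(m_{n+N}-m_{n-1})\leq(N+1)\|f\|_{L_1}.
\]
Summing~\eqref{Key} over~$|n|\leq M$, we get
\[
S-N\|f\|_{L_1}\leq\frac S2+\frac{N+1}{2}\|f\|_{L_1},
\]
that is,~$S\leq(3N+1)\|f\|_{L_1}$. Since~$M$ is arbitrary and~$\W\cap L_1\subset W_\Phi$, the theorem is proved.
\end{proof}

\subsection{Reflection on the proof}\label{s42}

\paragraph{What was needed from the constraint.} The smoothness of~$\Phi$ played no role after Lemma~\ref{HahnBanach}. Assume~\eqref{Expanding}, and let~$\Phi$ be any measurable matrix function such that
\[
\|\Phi(y)-\Id\|\leq B|y|\qquad\text{and}\qquad\|\Phi(y)\|\leq Bw(y),\qquad y\in\R^d,
\]
for some~$B\geq1$. Then~\eqref{KernelSize} and Lemma~\ref{Pointwise} hold with constants~$O(B)$, and the factor in Proposition~\ref{Average} is~$O\big((B/N)^{(p-1)/p}\big)$. We may therefore take~$N=O(B)$, and the same proof gives
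\[
\sum_{k\in\Z}b_k(f)\leq C(d,A,p)\,B\,\|f\|_{L_1},\qquad f\in W_\Phi.
\]
Thus, the constant is effective as soon as one kernel~$\Phi$ is known, and it grows at most linearly with~$B$.

\paragraph{Why atoms and trees do not appear.} In~\cite{Stolyarov2022,Stolyarov2026}, the gain over the delta measure is found by compactness near an individual atom, provided the atom is flat and the function is concentrated there. The graphs and trees serve to assemble these local gains. Lemma~\ref{Pointwise} holds at every point and for every~$g\in W_\Phi$. The scales at which~$T_kg(x)$ is small may vary with~$x$, but the average over~$k$ is small for all~$x$ at once, so it can be integrated over the whole space. The distinction between convex and flat atoms is replaced with the identity~$\He_0[|g|]=|\He_0g|+v$ in Lemma~\ref{Loss}.

\appendix

\section{Examples}

For the classical constraints, the kernel of Lemma~\ref{HahnBanach} can be written down. In both examples~$\ell=d$, and superscripts on~$f$ and~$\Phi$ denote their entries.

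\begin{Ex}
Let~$a=(1,\ldots,1)$ and let~$\W$ consist of the divergence-free vector fields. Take~$\nabla(x_iG)$ as the~$i$th row of~$\Phi$. Then~$\Phi(0)=\Id$ and~$(\Phi*f)^i=(x_iG)*\operatorname{div}f=0$.
\end{Ex}

\begin{Ex}
Let~$d\geq2$, let~$r_1,\ldots,r_d\in\N$, and choose~$a$ so that~$a_jr_j$ does not depend on~$j$. The fields~$(\partial_1^{r_1}u,\ldots,\partial_d^{r_d}u)$ belong to the space
\[
\W=\big\{f\in\Sw'(\R^d;\R^d)\;\big|\;\partial_j^{r_j}f^i=\partial_i^{r_i}f^j\ \text{for all}\ i,j\big\}.
\]
For each~$i$, pick some~$j\ne i$ and put~$\chi=x_j^{r_j}G/r_j!$. Set~$\Phi^{ii}=\partial_j^{r_j}\chi$ and~$\Phi^{ij}=-\partial_i^{r_i}\chi$, and let the other entries of the~$i$th row be zero. Then~$\Phi(0)=\Id$ and
\[
(\Phi*f)^i=\chi*\big(\partial_j^{r_j}f^i-\partial_i^{r_i}f^j\big)=0,\qquad f\in\W.
\]
\end{Ex}

\end{document}
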